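\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{\mathbb R}
\newcommand{\lam}{\lambda_1^\infty}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{\bf A short proof of a multiplicity result for the scalar field equation\thanks{{\em MSC2020:} Primary 35J61, 35P30, Secondary 35J20
\newline \indent\; {\em Key Words and Phrases:} scalar field equation, multiple solutions, lack of compactness, inverse iteration, Borsuk--Ulam theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Perera's theorem that the scalar field equation in $\R^N$ has $N - 1$ pairs of nontrivial solutions when the potential, which need not be symmetric, is close to its limit at infinity and approaches it slowly from below. Under the same hypotheses the proof gives $N$ pairs, and it also covers $N = 2$. We apply the Borsuk--Ulam theorem directly to the iterates of an explicit energy decreasing map. No minimax levels, index theory, or deformation lemmas are needed.
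\end{abstract}

\section{Introduction}

This note concerns the number of solutions of the nonlinear eigenvalue problem
\begin{equation} \label{1.1}
- \Delta u + V(x)\, u = \lambda\, |u|^{p-2}\, u, \quad u \in H^1(\R^N).
\end{equation}
Here $N \ge 2$, $2 < p < 2^\ast$, with $2^\ast = 2N/(N-2)$ for $N \ge 3$ and $2^\ast = \infty$ for $N = 2$, and $V \in L^\infty(\R^N)$ has a limit
\begin{equation} \label{1.2}
\lim_{|x| \to \infty} V(x) = V^\infty > 0.
\end{equation}
Denote the norm of $L^r(\R^N)$ by $|\cdot|_r$ and put
\[
J(u) = \int_{\R^N} |\nabla u|^2 + V(x)\, u^2, \qquad \M = \big\{u \in H^1(\R^N) : |u|_p = 1\big\}.
\]
By an eigenfunction we mean a solution $u \in \M$ of \eqref{1.1}. Its eigenvalue is $\lambda = J(u)$, and $-u$ is an eigenfunction as well. The obstacle to finding eigenfunctions is that part of an approximate solution may escape to infinity, where it solves
\begin{equation} \label{1.3}
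- \Delta u + V^\infty\, u = \lambda\, |u|^{p-2}\, u, \quad u \in H^1(\R^N).
\end{equation}

The positive solutions of this limit problem are classified. Let $J^\infty$ be the functional $J$ with $V^\infty$ in place of $V$. Then $\lam := \inf_\M J^\infty$ is positive and is attained at a positive radial function $w \in \M$, which solves \eqref{1.3} with $\lambda = \lam$ (see Strauss \cite{St}, Berestycki and Lions \cite{BL}, and Lions \cite{Li}). We will use two classical facts, due to Gidas, Ni, and Nirenberg \cite{GNN} and Kwong \cite{Kw}:
\begin{itemize}
\item[(a)] $w(x) \le C\, e^{- \sqrt{V^\infty}\, |x|}$ for some constant $C$;
\item[(b)] every nontrivial nonnegative solution of \eqref{1.3} with $\lambda > 0$ is a translate of $(\lam/\lambda)^{1/(p-2)}\, w$.
\end{itemize}

For radial $V$, compactness is restored in the class of radial functions and there are infinitely many solutions (see, e.g., \cite{St,BL} and Bartsch and Willem \cite{BW}). Without symmetry, Cerami, Devillanova, and Solimini \cite{CDS} and Cerami, Molle, and Passaseo \cite{CMP} found infinitely many solutions under further conditions on the behavior of $V$ at infinity. Under a one-sided exponential bound on $V^\infty - V$, Clapp and Weth \cite{CW} obtained $N/2 + 1$ pairs, and Perera \cite[Theorem 1.1]{Pe} obtained $N - 1$ pairs for $N \ge 3$ under the hypotheses of the theorem below. Set
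\[
W := V^\infty - V, \qquad q := \frac{p}{p-2}.
\]

\begin{theorem} \label{Theorem 1.1}
Let $N \ge 2$, let $p \in (2,2^\ast)$, and let $V \in L^\infty(\R^N)$ satisfy \eqref{1.2}. Suppose that $W \in L^q(\R^N)$,
\begin{equation} \label{1.4}
|W|_q < \big(2^{1/q} - 1\big)\, \lam,
\end{equation}
and, for some $c_0 > 0$ and $0 < a < 2\, \sqrt{V^\infty}$,
\begin{equation} \label{1.5}
W(x) \ge c_0\, e^{- a\, |x|} \quad \forall x \in \R^N.
\end{equation}
Then \eqref{1.1} has at least $N$ pairs of eigenfunctions on $\M$. More precisely, it has either infinitely many eigenfunctions or $N$ distinct eigenvalues in $(0,2^{1/q}\, \lam)$.
\end{theorem}

The proof in \cite{Pe} works with minimax levels defined by the genus. It relies on the values of these levels for the limit problem, a general profile decomposition, and interaction estimates for overlapping ground states. Its key step is a multiplicity lemma for coinciding levels at which the Palais--Smale condition may fail \cite[Lemma 2.4]{Pe}, for whose proof the reader is referred to the argument of \cite[Lemma 8]{CW}. (Mercuri and Perera \cite{MP} give the corresponding deformation argument for the Br\'ezis--Nirenberg problem.)

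Our proof uses none of these results. Inverse iteration provides an odd continuous map $T : \M \to \M$ that does not increase $J$. If there are only finitely many eigenfunctions, then some hyperplane misses all of them. The Borsuk--Ulam theorem gives a long orbit of $T$ that meets this hyperplane at $N - 1$ prescribed times and keeps its energy between $\lam$ and $2^{1/q}\, \lam$. The energy must nearly stall in each of the $N$ resulting time intervals, but it cannot stall on the hyperplane. So it stalls at $N$ different levels, and these yield $N$ different eigenvalues. Apart from the above facts about $w$, we use only the Borsuk--Ulam theorem and the Sobolev and Rellich imbedding theorems.

Several ingredients come from earlier work. Inverse iteration and its monotonicity are known from the computation of nonlinear eigenvalues (see Hynd and Lindgren \cite{HL} and Ercole \cite{Er}). Rudyak and Schlenk \cite{RS} developed Lusternik--Schnirelmann theory for maps with a Lyapunov function, under a discrete Palais--Smale condition that is not available here. Lemma \ref{Lemma 2.3} is a case of the splitting theorem of Benci and Cerami \cite{BC}, which we prove directly, and the observation that under \eqref{1.4} each eigenvalue accounts for only one relevant level is from \cite{Pe}. Odd $N$-spheres of functions with two bumps go back to Devillanova and Solimini \cite{DS} and to \cite{CW}. The additional pair in Theorem \ref{Theorem 1.1} comes from using such a sphere in place of the $(N-1)$-sphere of \cite{Pe}. We do not revisit the supplementary results of \cite{Pe} on minimax levels and radial potentials.

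\section{Preliminaries}

In this section we assume \eqref{1.2} and \eqref{1.4}. We write $u^\pm = \max\, \{\pm u,0\}$, and $\pi(u) = u/|u|_p$ for $u \ne 0$. H\"older's inequality gives
\[
J(u) \ge J^\infty(u) - |W|_q\, |u|_p^2,
\]
which has two consequences. First, $J \ge (1 - |W|_q/\lam)\, J^\infty$, and $|W|_q < \lam$ by \eqref{1.4}. So we may equip $H^1(\R^N)$ with the equivalent inner product and norm
\[
(u,v) = \int_{\R^N} \nabla u \cdot \nabla v + V(x)\, uv, \qquad \norm{u}^2 = J(u).
\]
Second, if $u \in \M$ and $|u^+|_p = |u^-|_p$, then $J^\infty(u) = J^\infty(u^+) + J^\infty(u^-) \ge 2 \cdot 2^{-2/p}\, \lam = 2^{1/q}\, \lam$. Hence, by \eqref{1.4},
\begin{equation} \label{2.1}
u \in \M, \quad |u^+|_p = |u^-|_p \quad \Longrightarrow \quad J(u) \ge \alpha := 2^{1/q}\, \lam - |W|_q > \lam.
\end{equation}

For $u \in \M$, let $Au \in H^1(\R^N)$ be the unique solution of the linear problem
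\[
(Au,\varphi) = \int_{\R^N} |u|^{p-2}\, u\, \varphi \quad \forall \varphi \in H^1(\R^N).
\]
Since $(Au,u) = 1$, we have $Au \ne 0$. Thus $Tu := \pi(Au)$ defines an odd continuous map $T : \M \to \M$.

\begin{lemma} \label{Lemma 2.1}
For every $u \in \M$,
\begin{gather}
- \Delta (Tu) + V(x)\, Tu = (Tu,u)\, |u|^{p-2}\, u, \label{2.2}\\[5pt]
\norm{u - Tu}^2 \le J(u) - J(Tu). \label{2.3}
\end{gather}
\end{lemma}

\begin{proof}
We have $(Tu,\varphi) = \kappa \int |u|^{p-2}\, u\, \varphi$ with $\kappa = 1/|Au|_p$. Taking $\varphi = u$ gives $\kappa = (Tu,u)$, which is \eqref{2.2}. Taking $\varphi = Tu$ gives $J(Tu) \le \kappa$ by H\"older's inequality. So $\norm{u - Tu}^2 = J(u) - 2 \kappa + J(Tu) \le J(u) - J(Tu)$.
\end{proof}

Next we recall the vanishing lemma of Lions \cite{Li}, with its proof.

\begin{lemma} \label{Lemma 2.2}
If $r_k$ is bounded in $H^1(\R^N)$ and does not tend to $0$ in $L^p(\R^N)$, then there are $y_k \in \R^N$ such that a subsequence of $r_k(\cdot + y_k)$ has a nonzero weak limit.
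\end{lemma}

\begin{proof}
Summing the Sobolev inequality over the unit cubes $Q$ of a lattice gives $|r_k|_p^p \le C \norm{r_k}^2 \sup_Q \norm{r_k}_{L^p(Q)}^{p-2}$. So, along a subsequence, there are cubes $Q_k$ with $\norm{r_k}_{L^p(Q_k)}$ bounded away from $0$. Let $y_k$ be their centers and apply Rellich's theorem.
\end{proof}

Call a sequence $u_k \in \M$ {\em almost fixed at the level} $c$ if $J(u_k) \to c$ and $J(Tu_k) \to c$. For $\mu > 0$, set
\[
\Lambda(\mu) = \begin{cases}
\mu & \text{if } \mu \ge \lam,\\[3pt]
\big[\mu^q + (\lam)^q\big]^{1/q} & \text{if } \mu < \lam.
\end{cases}
\]

\begin{lemma} \label{Lemma 2.3}
Let $u_k$ be almost fixed at a level $c \in (\lam,2^{1/q}\, \lam)$. Then a subsequence converges weakly to some $u \ne 0$, $\pi(u)$ is an eigenfunction, and its eigenvalue $\mu$ satisfies $\Lambda(\mu) = c$.
\end{lemma}

\begin{proof}
We pass to subsequences without relabeling. The sequence $u_k$ is bounded, so $u_k \wto u$. By \eqref{2.3}, $u_k - Tu_k \to 0$. Hence $(Tu_k,u_k) \to c$, and \eqref{2.2} gives
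\[
- \Delta u_k + V(x)\, u_k - c\, |u_k|^{p-2}\, u_k \to 0 \quad \text{in } H^{-1}(\R^N).
\]
Test this with functions in $C^\infty_0(\R^N)$ and their translates. By Rellich's theorem and \eqref{1.2}, $u$ solves \eqref{1.1} with $\lambda = c$, and any weak limit $v$ of $u_k(\cdot + y_k)$ with $|y_k| \to \infty$ solves \eqref{1.3} with $\lambda = c$. We claim that if such a limit $v$ is nonzero, then
\begin{equation} \label{2.4}
|v|_p^p = \theta := (\lam/c)^q \in (1/2,1).
\end{equation}
Indeed, testing \eqref{1.3} with $v^\pm$ gives $\lam\, |v^\pm|_p^2 \le J^\infty(v^\pm) = c\, |v^\pm|_p^p$, so each of $v^\pm$ is either zero or has $|v^\pm|_p^p \ge \theta > 1/2$. Since $|v|_p \le 1$, one of them is zero, and \eqref{2.4} follows from (b).

If $u_k \to u$ in $L^p(\R^N)$, then $u \in \M$ is an eigenfunction with eigenvalue $c = \Lambda(c)$, and we are done. Otherwise apply Lemma \ref{Lemma 2.2} to $u_k - u$. Since $u_k - u \wto 0$, the resulting points satisfy $|y_k| \to \infty$, and so $u_k(\cdot + y_k) \wto v \ne 0$. Put
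\[
r_k = u_k - u - v(\cdot - y_k).
\]
Then $r_k \wto 0$ and $r_k(\cdot + y_k) \wto 0$. If $r_k$ did not tend to $0$ in $L^p(\R^N)$, Lemma \ref{Lemma 2.2} would therefore give $z_k$ with $|z_k| \to \infty$, $|z_k - y_k| \to \infty$, and $u_k(\cdot + z_k) \wto \widetilde{v} \ne 0$. By \eqref{2.4}, two disjoint large balls centered at $y_k$ and $z_k$ would then each carry more than half of $\int |u_k|^p$ for large $k$, which is impossible. So $r_k \to 0$ in $L^p(\R^N)$, and
\[
1 = \lim_{k \to \infty} |u + v(\cdot - y_k)|_p^p = |u|_p^p + \theta.
\]
Thus $u \ne 0$, and $\pi(u)$ is an eigenfunction with eigenvalue $\mu = c\, |u|_p^{p-2}$. Finally, $\mu^q = c^q\, (1 - \theta) = c^q - (\lam)^q < (\lam)^q$, so $\Lambda(\mu) = c$.
\end{proof}

The next proposition reduces Theorem \ref{Theorem 1.1} to an energy estimate. We denote by $S^N$ the unit sphere in $\R^{N+1}$.

\begin{proposition} \label{Proposition 2.4}
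Suppose that there is an odd continuous map $h : S^N \to \M$ with
\begin{equation} \label{2.5}
\beta := \max_{\xi \in S^N}\, J(h(\xi)) < 2^{1/q}\, \lam.
\end{equation}
If \eqref{1.1} has only finitely many eigenfunctions, then it has $N$ distinct eigenvalues in $(0,\beta]$.
\end{proposition}

\begin{proof}
A real vector space is not a finite union of proper subspaces, so some $\varphi \in H^1(\R^N)$ is orthogonal to no eigenfunction. By Lemma \ref{Lemma 2.3},
\begin{equation} \label{2.6}
\text{no sequence orthogonal to } \varphi \text{ is almost fixed at a level in } [\alpha,\beta].
\end{equation}
Let $f(u) = |u^+|_p - |u^-|_p$. For each integer $n \ge 1$, the map
\[
\xi \mapsto \Big(\big(T^n h(\xi),\varphi\big),\, \big(T^{2n} h(\xi),\varphi\big),\, \dots,\, \big(T^{(N-1)n} h(\xi),\varphi\big),\, f\big(T^{Nn} h(\xi)\big)\Big)
\]
from $S^N$ to $\R^N$ is odd and continuous. By the Borsuk--Ulam theorem it vanishes at some $\xi_n$. Writing $u_{n,i} = T^i h(\xi_n)$ and using \eqref{2.3} and \eqref{2.1}, we have
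\begin{gather*}
\beta \ge J(u_{n,0}) \ge J(u_{n,1}) \ge \dots \ge J(u_{n,Nn}) \ge \alpha,\\[5pt]
(u_{n,jn},\varphi) = 0, \quad j = 1,\dots,N-1.
\end{gather*}
For each $j = 1,\dots,N$, one of the $n$ points $u_{n,i}$ with $(j-1)\, n \le i < jn$, call it $v_{n,j}$, satisfies $J(v_{n,j}) - J(Tv_{n,j}) \le \beta/n$. So, along a subsequence of $n \to \infty$, each of the $N$ sequences $(v_{n,j})_n$ is almost fixed at some level $c_j \in [\alpha,\beta]$.

For $j < N$, monotonicity along the orbit gives
\[
J(v_{n,j}) \ge J(u_{n,jn}) \ge J(Tu_{n,jn}) \ge J(Tv_{n,j+1}).
\]
Hence $c_j \ge c_{j+1}$, and equality would make $(u_{n,jn})_n$ almost fixed at the level $c_j$, contrary to \eqref{2.6}. So $c_1 > \dots > c_N$. By Lemma \ref{Lemma 2.3}, there are eigenvalues $\mu_j$ with $\Lambda(\mu_j) = c_j$. They are distinct because the $c_j$ are, and $0 < \mu_j \le c_j \le \beta$.
\end{proof}

\section{Proof of Theorem \ref{Theorem 1.1}}

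By Proposition \ref{Proposition 2.4}, it suffices to construct an odd continuous map $h : S^N \to \M$ satisfying \eqref{2.5}. We use two truncated copies of $w$ that do not overlap.

\begin{lemma} \label{Lemma 3.1}
There are $R, \varepsilon > 0$ and $\psi \in \M$, vanishing for $|x| \ge R$, whose translates $\psi_z = \psi(\cdot - z)$ satisfy
\[
J(\psi_z) \le \lam + \varepsilon \quad \forall z \in \R^N, \qquad J(\psi_z) < \lam - \varepsilon \quad \text{if } |z| \le R.
\]
\end{lemma}

\begin{proof}
Fix $b$ with $a < b < 2\, \sqrt{V^\infty}$. For $R \ge 2$, let $\chi(x) = \min\, \{1,(R - |x|)^+\}$ and $\psi = \pi(\chi w)$. By (a), the integrals of $w^2$ and $w^p$ over $\{|x| > R - 1\}$ are $O(e^{-bR})$ as $R \to \infty$. So $|\chi w|_p^p = 1 + O(e^{-bR})$, and testing the equation for $w$ with $\chi^2 w$ gives
\[
J^\infty(\chi w) = \lam \int_{\R^N} \chi^2\, w^p + \int_{\R^N} |\nabla \chi|^2\, w^2 = \lam + O(e^{-bR}).
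\]
Hence $J^\infty(\psi) \le \lam + C_1\, e^{-bR}$. Since $\psi \ge w$ on the unit ball, \eqref{1.5} now gives
\[
J(\psi_z) = J^\infty(\psi) - \int_{\R^N} W(x + z)\, \psi(x)^2\, dx \le \lam + C_1\, e^{-bR} - C_2\, e^{-a\, |z|},
\]
where $C_1, C_2 > 0$ do not depend on $R$ or $z$. Take $R$ so large that $C_2\, e^{-aR} > 2\, C_1\, e^{-bR}$, and put $\varepsilon = C_1\, e^{-bR}$.
\end{proof}

For $y \in S^{N-1}$ and $\tau \in [-1,1]$, let
\[
g(y,\tau) = (1 + \tau)\, \psi_{(1 - \tau) Ry} - (1 - \tau)\, \psi_{-(1 + \tau) Ry}.
\]
The two centers are at distance $2R$, so the two terms vanish outside disjoint open balls. In particular, $g(y,\tau) \ne 0$. Moreover, $g$ is continuous, $g(-y,-\tau) = - g(y,\tau)$, and $g(y,\pm 1) = \pm 2 \psi$ does not depend on $y$. Therefore
\[
h\big(\sqrt{1 - \tau^2}\, y,\tau\big) = \pi(g(y,\tau))
\]
defines an odd continuous map $h : S^N \to \M$.

Since $J$ is even, it is enough to estimate $J \circ h$ for $\tau \ge 0$. Then $s = 1 + \tau$ and $t = 1 - \tau$ satisfy $s \ge t \ge 0$, and the first center has $|(1 - \tau)\, Ry| \le R$. By Lemma \ref{Lemma 3.1} and H\"older's inequality,
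\begin{align*}
J(g(y,\tau)) & < s^2\, (\lam - \varepsilon) + t^2\, (\lam + \varepsilon) \le (s^2 + t^2)\, \lam\\[5pt]
& \le 2^{1/q}\, (s^p + t^p)^{2/p}\, \lam = 2^{1/q}\, \lam\, |g(y,\tau)|_p^2.
\end{align*}
So $J \circ h < 2^{1/q}\, \lam$ on the compact set $S^N$. This is \eqref{2.5}, and the proof of Theorem \ref{Theorem 1.1} is complete. \qed

\end{document}
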